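\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\BIM}{\mathsf{BIM}}
\newcommand{\WP}{\mathbf{WP}}
\newcommand{\OI}{\mathbf{OI}}
\newcommand{\FT}{\mathbf{FT}}
\newcommand{\IRT}{\mathbf{IRT}}
\newcommand{\SBI}{\mathbf{\Sigma}^0_1\text{-}\mathbf{BI}}
\newcommand{\Ded}{\overleftarrow{\mathbf{Ded}}}
\newcommand{\DedN}{\overleftarrow{\mathbf{Ded}_{\omega^\omega}}}
\newcommand{\BW}{\overleftarrow{\mathbf{BW}}}
\newcommand{\BWN}{\overleftarrow{\mathbf{BW}_{\omega^\omega}}}
\newcommand{\Asc}{\overleftarrow{\mathbf{Asc}}}
\newcommand{\seq}[1]{\langle #1\rangle}
\title{Open Induction, the Approximate-Fan Theorem and the Witness Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
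\begin{document}

\begin{abstract}
Veldman placed the Principle of Open Induction and the Approximate-Fan Theorem between Bar Induction and the Fan Theorem, and found a list of equivalents for each. We give a short, self-contained proof of these results. It also shows, without Markov's Principle, that the statements of the two lists are all equivalent.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Brouwer's principle of Bar Induction has consequences that his Fan Theorem $\FT$ does not reach. One of them, found by T.~Coquand \cite{coquand}, is the \emph{Principle of Open Induction}. Another is W.~Veldman's \emph{Approximate-Fan Theorem}, a contraposition of K\"onig's Lemma. In \cite{veldman}, Veldman studies both in the weak formal system $\BIM$ and compares them with intuitionistic versions of theorems of Dedekind, Bolzano-Weierstrass, Ascoli and Ramsey. We prove his main results in the following stronger form. We keep his names for the statements and explain each one where it is first needed.

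\begin{theorem}\label{T:main}
\begin{enumerate}[\upshape (i)]
\item All of the following statements are equivalent in $\BIM$:
\begin{enumerate}[\upshape (a)]
\item $\OI([0,1])$, $\OI(2^\omega)$, $\Ded$, $\DedN$, $\mathbf{EnDec?!}$, $\mathbf{WF}_{KB}$;
\item $\mathbf{AppFT}$, $\mathbf{SemiappFT}$, $\BW$, $\BWN$, $(\BWN)^+$, $\Asc$, $\IRT$, $\IRT(3)$;
\item $\mathbf{AlmFT}$.
\end{enumerate}
\item In $\BIM$, they follow from $\SBI$, Bar Induction for enumerable bars, and they imply $\FT$ and the Heine-Borel Theorem $\mathbf{HB}$.
\item None of them is provable in $\BIM+\FT$.
\end{enumerate}
\end{theorem}

Veldman proves the equivalences within (a) and within (b), the implications (c)$\,\Rightarrow\,$(b)$\,\Rightarrow\,$(a), and parts (ii) and (iii), except that he obtains (b) and (c) from Bar Induction for \emph{co-analytic} bars. To return from (a) to (b) he assumes $\IRT(2)$ or Markov's Principle, and to reach (c) he assumes Markov's Principle. We know of no earlier proof without these assumptions.

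Our proof compares each statement with a single one, the \emph{Witness Principle} $\WP$. This principle says that, when proving an enumerable statement $Q$, one may ask for a Skolem function and then settle for the weaker goal `$Q$, or the function makes a mistake'. The weaker goal is again enumerable, so \emph{the principle may be used a second time}. Two Skolem functions are enough for the classical proof of K\"onig's Lemma. This gives Theorem \ref{T:compact}, from which we read off (b) and (c). Most of the converse implications come from one construction, the obvious sequence of approximations to a Skolem function.

Much of the apparatus of \cite{veldman} then becomes unnecessary. There, the way from $\mathbf{AppFT}$ to $\OI([0,1])$ leads through strong bars and four intermediate statements. Ramsey's Theorem is proven by making an Erd\H{o}s-Rado tree into an approximate fan. Part (iii) rests on $\varepsilon_0$ and on theorems of Gentzen, G\"odel and Troelstra. We use none of this, and no result of \cite{veldman}. We do not return to the side results of that paper, such as those on the Paris-Harrington Theorem and on nearly-decidable sets.

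Several ingredients are borrowed. $\WP$ is a variant of Veldman's $\mathbf{EnDec?!}$. Our proofs of $\OI(2^\omega)\rightarrow\WP$ and $\WP\rightarrow\OI([0,1])$ adapt \cite[Section 6]{veldman}, and the proof of $\WP\rightarrow\OI(2^\omega)$ adapts his argument as given by D.~Ilik and K.~Nakata \cite[Theorem 1]{ilik}. Obtaining Skolem functions by bar recursion or induction goes back to C.~Spector \cite{spector}; see also R.~Solovay's argument in \cite{moschovakis} and, for Bolzano-Weierstrass, \cite{oliva}. Letting an enumerable statement play the part of absurdity is H.~Friedman's device \cite{friedman}, applied to Open Induction in \cite{berger,ilik}. Letting this statement vary during the proof is an idea of Coquand and M.~Hofmann \cite{hofmann}. The classical arguments we imitate are those for $\mathsf{ACA}_0$ in \cite[III.2, III.7, V.1]{simpson}. For other treatments of parts of Theorem \ref{T:main}, see \cite[Section 7]{veldman2022} and \cite[Section 8.2]{diener}.

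\subsection{The contents of the paper}
Section \ref{S:bim} describes $\BIM$ and $\WP$.

In Section \ref{S:oi}, we derive $\WP$ from $\SBI$, and show that it implies $\FT$ and is equivalent to $\OI(2^\omega)$ and to $\mathbf{EnDec?!}$.

In Section \ref{S:app}, we show that $\WP$ is equivalent to $\mathbf{AppFT}$ and its two variants. This completes the central chain $\SBI\rightarrow\mathbf{AppFT}\leftrightarrow\OI(2^\omega)\rightarrow\FT$.

Sections \ref{S:real}, \ref{S:kb} and \ref{S:ramsey} treat $\OI([0,1])$ and the remaining equivalents, and Section \ref{S:model} proves part (iii). Section \ref{S:not} lists our notations.

\section{$\BIM$ and the Witness Principle}\label{S:bim}

\subsection{The formal system}
$\BIM$, \emph{Basic Intuitionistic Mathematics}, has intuitionistic logic and variables for natural numbers and for elements of $\omega^\omega$. Its axioms provide extensionality, the usual initial functions and pairing, closure of $\omega^\omega$ under composition, primitive recursion and unbounded search, and induction for all formulas. Outside Section \ref{S:model}, we argue in $\BIM$.

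A set or relation is \emph{decidable} if it has a characteristic function. A statement, set or relation is \emph{enumerable} if it has the form $\exists n[A(n,\ldots)]$ with $A$ decidable. Function parameters are allowed. Enumerable statements are closed under $\wedge$, $\vee$ and numerical $\exists$.

The letter $Q$ always denotes an enumerable statement $\exists n[A(n)]$, and $Q_n$ is the decidable statement $\exists i<n[A(i)]$.

\begin{lemma}\label{L:search}
\begin{enumerate}[\upshape (i)]
\item If $S$ is enumerable and $\forall m\exists n[S(m,n)]$, then $\exists\gamma\forall m[S(m,\gamma(m))]$.
\item Let $X$ be enumerable and assume $\forall s\in X\exists j[s\ast\seq j\in X]$. Given $s_0,s_1,\ldots$ in $X$, there is a sequence $\gamma^0,\gamma^1,\ldots$ such that $s_n\sqsubset\gamma^n$ and $\overline{\gamma^n}k\in X$ for all $n$ and all $k\ge|s_n|$.
\end{enumerate}
\end{lemma}

\begin{proof}
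(i) Write $S(m,n)$ as $\exists p[A(m,n,p)]$ and search for the pair $(n,p)$.

(ii) Write $s\in X$ as $\exists p[A(s,p)]$. By (i), some function sends each pair $(s,p)$ satisfying $A$ to a pair $(s\ast\seq j,q)$ satisfying $A$. Iterate it, starting from pairs $(s_n,p_n)$ satisfying $A$, also given by (i).
\end{proof}

\subsection{The Witness Principle}

\begin{definition}
Let $R$ be a decidable binary relation. We call $i$ a \emph{witness} for $m$ if $R(m,i)$. A function $\delta$ \emph{errs at $m$} if $m$ has a witness but $\delta(m)$ is not one. We define
\[Err_R(\delta):=\exists m\exists i[R(m,i)\wedge\neg R(m,\delta(m))].\]
The \emph{Witness Principle} is the statement that, for all decidable $R$ and enumerable $Q$,
\[\WP:\qquad \forall\delta[Q\vee Err_R(\delta)]\rightarrow Q.\]
\end{definition}

Note that $Err_R(\delta)$ is enumerable.

\section{Bar Induction and Open Induction on $2^\omega$}\label{S:oi}

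\subsection{Bar Induction}

\begin{definition}
$\SBI$ states: if $E$ is an enumerable bar in $\omega^\omega$ and $\forall s[s\in E\leftrightarrow\forall i[s\ast\seq i\in E]]$, then $\seq{\,}\in E$.
\end{definition}

\begin{theorem}
$\BIM\vdash\SBI\rightarrow\WP$.
\end{theorem}

\begin{proof}
Assume $\forall\delta[Q\vee Err_R(\delta)]$. Then
\[E:=\{s\mid Q\vee\exists m<|s|\,\exists i[R(m,i)\wedge\neg R(m,s(m))]\}\]
is an enumerable bar, closed under extension. Assume $\forall i[s\ast\seq i\in E]$. From $s\ast\seq0\in E$ we learn that $s\in E$ or that $|s|$ has a witness $i$. In the second case, $s\ast\seq i\in E$ gives $s\in E$. So $\SBI$ applies and $\seq{\,}\in E$, i.e.\ $Q$.
\end{proof}

\subsection{Open Induction and the Fan Theorem}

\begin{definition}
$\mathcal G\subseteq\omega^\omega$ is \emph{open} if $\mathcal G=\{\gamma\mid\exists n[\overline\gamma n\in C]\}$ for some decidable $C$. It is \emph{progressive in $2^\omega$} if it contains every $\gamma\in2^\omega$ whose lexicographical predecessors in $2^\omega$ all belong to $\mathcal G$.

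$\OI(2^\omega)$: every open set that is progressive in $2^\omega$ contains $2^\omega$.

$\FT$: every decidable bar in $2^\omega$ has a finite subset that is a bar in $2^\omega$.
\end{definition}

\begin{theorem}
$\BIM\vdash\WP\leftrightarrow\OI(2^\omega)$ and $\BIM\vdash\WP\rightarrow\FT$.
\end{theorem}

\begin{proof}
Assume $\WP$, and let $C$ determine a progressive open set $\mathcal G$. Let $R(s,i)$ say that, for every binary $t$ of length $i$, $s\ast t$ has an initial part in $C$. If both $s\ast\seq0$ and $s\ast\seq1$ have a witness, so has $s$. Let $Q$ say that $\seq{\,}$ has a witness.

Given $\delta$, define $\gamma\in2^\omega$ by: $\gamma(k)=1$ if and only if $\delta(\overline\gamma k\ast\seq0)$ is a witness for $\overline\gamma k\ast\seq0$. Every predecessor of $\gamma$ passes through some $\overline\gamma k\ast\seq0$ with $\gamma(k)=1$, and so lies in $\mathcal G$. Hence $\gamma\in\mathcal G$, and some $\overline\gamma n$ has a witness. Now, if $\overline\gamma(k+1)$ has a witness, then either $\gamma(k)=0$ and $\delta$ errs, or $\gamma(k)=1$ and $\overline\gamma k$ has a witness. Backwards induction gives $Q\vee Err_R(\delta)$.

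By $\WP$, $Q$ holds, so a finite subset of $C$ is a bar in $2^\omega$. This proves $\OI(2^\omega)$. It also proves $\FT$, as a set containing $2^\omega$ is progressive.

\smallskip
Now assume $\OI(2^\omega)$ and $\forall\delta[Q\vee Err_R(\delta)]$. The set
\[\mathcal G:=\{\gamma\mid Q\vee\exists m\exists i[\gamma(m)=0\wedge R(m,i)]\}\]
is open. Let all predecessors of $\gamma\in2^\omega$ lie in $\mathcal G$. If $\gamma(m)=1$, changing this value to $0$ yields a predecessor, so $\gamma\in\mathcal G$ or $m$ has a witness. By Lemma \ref{L:search}(i), find $\delta$ such that
\[\forall m[\gamma\in\mathcal G\vee\gamma(m)=0\vee R(m,\delta(m))].\]
If $\delta$ errs, it follows that $\gamma\in\mathcal G$. If $Q$, then also $\gamma\in\mathcal G$. So $\mathcal G$ is progressive, and $\underline1\in\mathcal G$, i.e.\ $Q$.
\end{proof}

\subsection{Enumerable and decidable sets}

\begin{definition}
$\mathbf{EnDec?!}$ states, for every enumerable $E\subseteq\omega$: if $E\setminus D$ is inhabited for every decidable $D\subseteq E$ such that $\omega\setminus D$ is inhabited, then $E=\omega$.
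\end{definition}

\begin{theorem}
$\BIM\vdash\WP\leftrightarrow\mathbf{EnDec?!}$.
\end{theorem}

\begin{proof}
Assume $\WP$. Let $E=\{m\mid\exists i[R(m,i)]\}$ satisfy the premise of $\mathbf{EnDec?!}$, and fix $n$. Given $\delta$, define $D:=\{m\mid R(m,\delta(m))\}$. Either $n\in D\subseteq E$, or $E\setminus D$ is inhabited and $\delta$ errs. By $\WP$, $n\in E$.

Assume $\mathbf{EnDec?!}$ and $\forall\delta[Q\vee Err_R(\delta)]$. Let $p\in E$ mean that $Q$ holds or $p=m+1$ for some $m$ with a witness. Let $D\subseteq E$ be decidable and let $n\notin D$. Find $\delta$ such that $\forall m[Q\vee m+1\notin D\vee R(m,\delta(m))]$. If $Q$, then $n\in E\setminus D$. If $\delta$ errs at $m$, then $Q$ or $m+1\in E\setminus D$. So $E\setminus D$ is inhabited. Conclude that $0\in E$, i.e.\ $Q$.
\end{proof}

\section{The Approximate-Fan Theorem}\label{S:app}

\subsection{Narrow trees}

\begin{definition}
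A decidable $X\subseteq\omega$ is \emph{almost-finite} if $\forall\zeta\in[\omega]^\omega\exists n[\zeta(n)\notin X]$.

A \emph{tree} is an enumerable set $T$ such that $\forall s[s\in T\leftrightarrow\exists j[s\ast\seq j\in T]]$. We define $T_s:=\{j\mid s\ast\seq j\in T\}$ and $[T]:=\{\gamma\mid\forall n[\overline\gamma n\in T]\}$. $T$ is \emph{approximate} if there exists $\beta$ such that, for each $n$, $T$ has at most $\beta(n)$ members of length $n$.\footnote{In the terms of \cite{veldman}, $[T]$ is then an explicit semi-approximate fan, and an explicit approximate fan if $T$ is decidable.}

Consider the statement: every decidable thin bar $B\subseteq T$ in $[T]$ is almost-finite.

$\mathbf{AppFT}$ asserts it for all decidable approximate trees $T$.

$\mathbf{SemiappFT}$ asserts it for all approximate trees $T$.

$\mathbf{AlmFT}$ asserts it for all decidable trees $T$ such that every $T_s$ is almost-finite.
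\end{definition}

One notion of finiteness covers the three cases.

\begin{definition}
$X\subseteq\omega$ is \emph{almost-bounded} if, for every enumerable $Q$,
\[\forall k[Q\vee\exists j>k[j\in X]]\rightarrow Q.\]
A tree $T$ is \emph{narrow} if every $T_s$ is almost-bounded.
\end{definition}

\begin{lemma}\label{L:ab}
If $X$ has at most $N$ members, or $X$ is decidable and almost-finite, then $X$ is almost-bounded.
\end{lemma}

\begin{proof}
Assume $\forall k[Q\vee\exists j>k[j\in X]]$. In the first case, use this $N+1$ times to obtain $Q$ or $N+1$ members of $X$. In the second case, the decidable set $\{j\mid Q_j\vee j\in X\}$ is unbounded. List it in increasing order. Some term lies outside $X$, so $Q$.
\end{proof}

\subsection{Using the Witness Principle twice}
The next theorem says that, when proving an enumerable statement, one may ask for a subsequence $\gamma^{\zeta(0)},\gamma^{\zeta(1)},\ldots$ converging to a point $\eta$.

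\begin{theorem}\label{T:compact}
$\BIM+\WP$ proves the following. Let $T$ be a narrow tree and let $\gamma^0,\gamma^1,\ldots$ belong to $[T]$. Define
\[Fail(\eta,\zeta):=\exists k\exists i\le k[\gamma^{\zeta(k)}(i)\ne\eta(i)].\]
If $Q\vee Fail(\eta,\zeta)$ for all $\eta\in[T]$ and $\zeta\in[\omega]^\omega$, then $Q$.
\end{theorem}

\begin{proof}
Let $R((s,m),n)$ say: $n>m$ and $s\sqsubset\gamma^n$. By $\WP$, it suffices to prove $Q\vee Err_R(\delta)$ for a given $\delta$. Let $S(s,m)$ say that $\delta(s,m)$ is not an $R$-witness for $(s,m)$. By $\WP$ again, it suffices to prove
\[Q^\ast:=Q\vee Err_R(\delta)\vee Err_S(\varepsilon)\]
for a given $\varepsilon$.

Call $s$ \emph{large} if $\neg S(s,\varepsilon(s))$. This property is decidable, and large sequences belong to $T$. If neither function errs, it means that infinitely many $\gamma^n$ pass through $s$. In any case, for all $s,m,n$:
\begin{enumerate}[\upshape (1)]
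\item if $s$ is large, then $Q^\ast$ or $R((s,m),\delta(s,m))$;
\item if $s\sqsubset\gamma^n$ and $n>\varepsilon(s)$, then $Q^\ast$ or $s$ is large.
\end{enumerate}
Indeed, the second alternatives are decidable. If the one in (1) is false, $\varepsilon$ errs at $s$. If the one in (2) is false, $\delta$ errs at $(s,\varepsilon(s))$.

Let $s$ be large. We prove the enumerable statement
\[P:=Q^\ast\vee\exists j[s\ast\seq j\text{ is large}].\]
Given $k$, (1) yields $Q^\ast$ or some $n>\max_{j\le k}\varepsilon(s\ast\seq j)$ such that $s\sqsubset\gamma^n$. In the latter case $j:=\gamma^n(|s|)$ belongs to $T_s$, and, if $j\le k$, then (2) yields $P$. So $\forall k[P\vee\exists j>k[j\in T_s]]$. As $T_s$ is almost-bounded, $P$ follows.

Consider $X:=\{s\in T\mid Q^\ast\vee s\text{ is large}\}$. By (2), $\seq{\,}\in X$. Every member of $X$ has an immediate extension in $X$, by the previous paragraph and because $Q^\ast$ implies $X=T$. By Lemma \ref{L:search}(ii), find $\eta$ such that $\forall k[\overline\eta k\in X]$. Note that $\eta\in[T]$. Reading $\zeta(-1)$ as $0$, define $\zeta\in[\omega]^\omega$ by
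\[\zeta(k):=\max\bigl(\zeta(k-1)+1,\ \delta(\overline\eta(k+1),\zeta(k-1))\bigr).\]
By (1), for each $k$, $Q^\ast$ or $\overline\eta(k+1)\sqsubset\gamma^{\zeta(k)}$. So $Fail(\eta,\zeta)$ implies $Q^\ast$. As $Q$ also implies $Q^\ast$, the hypothesis gives $Q^\ast$.
\end{proof}

\begin{corollary}\label{C:compact}
$\BIM+\WP$ proves, for every narrow tree $T$ and all $\gamma^0,\gamma^1,\ldots$ in $[T]$:
\begin{enumerate}[\upshape (i)]
\item If $\forall\zeta\in[\omega]^\omega[Q\vee\exists k\exists i\le k[\gamma^{\zeta(k)}(i)\ne\gamma^{\zeta(k+1)}(i)]]$, then $Q$.
\item If $B$ is a decidable bar in $[T]$ and $t_0,t_1,\ldots$ are distinct finite sequences, then, for some $n$, either $t_n\not\sqsubset\gamma^n$ or $t_n$ has a proper initial part in $B$.
\end{enumerate}
\end{corollary}

\begin{proof}
(i) The second alternative implies $Fail(\eta,\zeta)$ for every $\eta$.

(ii) Let $Q$ be the conclusion. Given $\eta\in[T]$ and $\zeta\in[\omega]^\omega$, find $k$ such that $\overline\eta k\in B$. As $\overline\eta k$ has only $k+1$ initial parts, there is $i\ge k$ such that, for $n:=\zeta(i)$, $t_n$ is not one of them. If $\overline\eta k\not\sqsubset\gamma^n$, then $Fail(\eta,\zeta)$. If $\overline\eta k\sqsubset\gamma^n$, then $t_n\not\sqsubset\gamma^n$ or $\overline\eta k\sqsubset t_n$, so $Q$.
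\end{proof}

\subsection{Approximating a Skolem function}

\begin{definition}\label{D:approx}
Let $R$ and $Q$ be given. If $m$ has a witness below $n$, then $c_n(m):=1$ and $d_n(m)$ is its least witness. If not, $c_n(m):=d_n(m):=0$.

A sequence $s$ of length $n$ is \emph{refuted} if $Q_n\vee\exists m,i<n[R(m,i)\wedge\neg R(m,s(m))]$.
\end{definition}

Note that $c_n(m)\le c_{n+1}(m)$. From now on, whenever we derive $\WP$, we assume its premise $\forall\delta[Q\vee Err_R(\delta)]$, use this notation, and prove $Q$.

\begin{lemma}\label{L:approx}
Assume $\forall\delta[Q\vee Err_R(\delta)]$.
\begin{enumerate}[\upshape (i)]
\item The refuted sequences form a decidable bar in $\omega^\omega$.
\item If $l\le n$ and $\overline{d_n}l$ is refuted, then $Q$.
\item For each $\zeta\in[\omega]^\omega$, $Q$ or $\exists m\exists k\ge m+2[c_{\zeta(k)}(m)<c_{\zeta(k+1)}(m)]$.
\end{enumerate}
\end{lemma}

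\begin{proof}
(i) restates the assumption. (ii) holds as $d_n(m)$ is a witness whenever $m$ has one below $n$. For (iii), define $\delta(m):=d_{\zeta(m+2)}(m)$. If $\delta$ errs at $m$, then $c_{\zeta(k)}(m)$ is $0$ for $k=m+2$ and $1$ for some larger $k$.
\end{proof}

\subsection{The equivalence}

\begin{theorem}
$\BIM\vdash\WP\leftrightarrow\mathbf{AppFT}\leftrightarrow\mathbf{SemiappFT}\leftrightarrow\mathbf{AlmFT}$.
\end{theorem}

\begin{proof}
Assume $\WP$. By Lemma \ref{L:ab}, the trees $T$ of all three statements are narrow. Let $B\subseteq T$ be a decidable thin bar in $[T]$, and let $t_0<t_1<\cdots$ be given. We want $n$ such that $t_n\notin B$, so we may assume $t_0\in B$. By Lemma \ref{L:search}(ii), find $\gamma^n\in[T]$ passing through $t_n$ if $t_n\in B$, and through $t_0$ if not. Both alternatives of Corollary \ref{C:compact}(ii) imply $t_n\notin B$.

\smallskip
For the converse, let $T$ consist of all $s$ such that, for each $m<|s|$, $s(m)$ is $0$ or the least witness for $m$. This is a decidable tree with at most $2^n$ members of length $n$, and each $T_s$ has at most two members. So each of the three statements applies to $T$. Let $B$ consist of the refuted members of $T$ that have no refuted proper initial part. By Lemma \ref{L:approx}(i), $B$ is a decidable thin bar in $[T]$, and so it is almost-finite.

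Each $d_n$ lies in $[T]$ and thus has an initial part $b$ in $B$. By Lemma \ref{L:approx}(ii), $Q$ or $b\ge|b|>n$. So $\forall n[Q\vee\exists b>n[b\in B]]$, and Lemma \ref{L:ab} gives $Q$.
\end{proof}

\section{The unit interval}\label{S:real}

\subsection{The contrapositions of the theorems of Dedekind and Bolzano-Weierstrass}

\begin{definition}
A sequence $q_0,q_1,\ldots$ of rationals \emph{scatters} if
\[\forall\zeta\in[\omega]^\omega\exists k[|q_{\zeta(k+1)}-q_{\zeta(k)}|>2^{-k}].\]
A sequence $t_0,t_1,\ldots$ of finite sequences \emph{scatters} if $\forall\zeta\in[\omega]^\omega\exists k[t_{\zeta(k)}\ne_kt_{\zeta(k+1)}]$.

$\BW$: if $(q_n)$ scatters, then $\exists n[|q_n|>1]$.

$\Ded$: if $(q_n)$ scatters and is non-decreasing, then $\exists n[q_n>1]$.

$(\BWN)^+$: if $(t_n)$ scatters and $T$ is a decidable approximate tree, then $\exists n[t_n\notin T]$.

$\BWN$ is the special case $T=2^{<\omega}$, and $\DedN$ is the special case of $\BWN$ in which $\forall n[t_n<_{lex}t_{n+1}\vee t_n\sqsubseteq t_{n+1}]$.
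\end{definition}

The next lemma uses E.~Specker's sequence \cite{specker}.

\begin{lemma}\label{L:specker}
Assume $\forall\delta[Q\vee Err_R(\delta)]$. Define $x_n:=\sum_{m<n}c_n(m)2^{-m-1}$, and let $y_n:=x_n+n$ if $Q_n$, and $y_n:=x_n$ if not.
\begin{enumerate}[\upshape (i)]
\item For each $\zeta\in[\omega]^\omega$, $Q$ or $\exists k[x_{\zeta(k+1)}-x_{\zeta(k)}\ge2^{1-k}]$.
\item $(y_n)$ is non-negative and non-decreasing, it scatters, and $\exists n[y_n>1]\rightarrow Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
No summand of $x_n$ decreases with $n$, so (i) follows from Lemma \ref{L:approx}(iii). The increments of $(y_n)$ are at least those of $(x_n)$, and, if $Q$, they are eventually at least $1$. So $(y_n)$ scatters. Finally, $x_n<1$, so $y_n>1$ implies $Q_n$.
\end{proof}

\begin{theorem}
In $\BIM$, each of $\BW$, $\Ded$, $(\BWN)^+$, $\BWN$ and $\DedN$ is equivalent to $\WP$.
\end{theorem}

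\begin{proof}
Assume $\WP$. Let $(q_n)$ scatter and let $a\le1$ be rational. Define $\gamma^n(k):=\lfloor2^k(q_n-a)\rfloor$ if $q_n\in[a,1]$, and $\gamma^n:=\underline0$ if not. For each $k$, the values $\gamma^n(k)$ are bounded, so the initial parts of the $\gamma^n$ form a narrow tree. If $q_n,q_p\in[a,1]$ and $|q_n-q_p|>2^{-k}$, then $\gamma^n(k)\ne\gamma^p(k)$. So Corollary \ref{C:compact}(i) gives $\exists n[q_n\notin[a,1]]$. Take $a:=-1$ for $\BW$ and $a:=\min(q_0,1)$ for $\Ded$.

For $(\BWN)^+$, we may assume $t_0\in T$. Find $\gamma^n\in[T]$ passing through $t_n$ if $t_n\in T$, and through $t_0$ if not. Corollary \ref{C:compact}(i) gives $\exists n[t_n\notin T]$.

\smallskip
Conversely, $\BW$ and $\Ded$ each imply $\WP$, by Lemma \ref{L:specker}(ii). It remains to derive $\WP$ from $\DedN$. Define $t_n:=\seq{n+2}$ if $Q_n$, and $t_n:=\overline{c_n}n$ if not. Then $t_n<_{lex}t_{n+1}$ or $t_n\sqsubseteq t_{n+1}$. Let $\zeta\in[\omega]^\omega$ be given. If $Q$, then $t_{\zeta(k)}\ne_kt_{\zeta(k+1)}$ for large $k$. If $m,k$ are as in Lemma \ref{L:approx}(iii), then $Q_{\zeta(k+1)}$ or $t_{\zeta(k)}\ne_kt_{\zeta(k+1)}$. So $(t_n)$ scatters, some $t_n$ is not binary, and $Q$ holds.
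\end{proof}

\subsection{Open Induction on $[0,1]$}

\begin{definition}
A set $\mathcal H$ of reals is \emph{open} if it is the union of a decidable set $C$ of open rational intervals. It is \emph{progressive in $[0,1]$} if $\forall z\in[0,1][[0,z)\subseteq\mathcal H\rightarrow z\in\mathcal H]$.

$\OI([0,1])$: every open set that is progressive in $[0,1]$ contains $[0,1]$.

$\mathbf{HB}$: if a decidable set of open rational intervals covers $[0,1]$, so does a finite subset.
\end{definition}

\begin{theorem}
$\BIM\vdash\WP\leftrightarrow\OI([0,1])$ and $\BIM\vdash\WP\rightarrow\mathbf{HB}$.
\end{theorem}

\begin{proof}
Assume $\WP$, and let $\mathcal H=\bigcup C$ be progressive. Let $R(q,i)$ say that $q\ge0$ is rational and the intervals of $C$ with codes below $i$ cover $[0,q]$. This is decidable. As $0\in\mathcal H$, $0$ has a witness. Let $Q$ say that $1$ has a witness.

Given $\delta$, call $q$ \emph{good} if $R(q,\delta(q))$. If $0$ is not good, $\delta$ errs, and if $1$ is good, $Q$ holds. In the remaining case, bisection gives nested intervals $[a_n,b_n]\subseteq[0,1]$ of length $2^{-n}$, with $a_n$ good and $b_n$ not good. Let $z$ be their common point. Each point of $[0,z)$ lies below some $a_n$, so $[0,z)\subseteq\mathcal H$ and $z\in\mathcal H$. Hence an interval of $C$ contains some $[a_n,b_n]$. Then $b_n$ has a witness, and $\delta$ errs at $b_n$.

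By $\WP$, a finite subset of $C$ covers $[0,1]$. This proves both $\OI([0,1])$ and $\mathbf{HB}$.

\smallskip
Conversely, assume $\OI([0,1])$ and take $(y_n)$ from Lemma \ref{L:specker}. The set $\mathcal H:=\{z\mid\exists n[z<y_n]\}$ is open: use the intervals whose right endpoint is at most $y_s$, where $s$ is the code of the interval. Let $z\in[0,1]$ and $[0,z)\subseteq\mathcal H$. For each $k$, either $z<2^{-k}$ or $z-2^{-k-1}\in[0,z)$, so $\exists n[z<y_n+2^{-k}]$. By Lemma \ref{L:search}(i) and monotonicity, find $\zeta\in[\omega]^\omega$ such that $\forall k[z<y_{\zeta(k)}+2^{-k}]$. As $(y_n)$ scatters, $z<y_{\zeta(k+1)}$ for some $k$. So $\mathcal H$ is progressive, $1\in\mathcal H$, and $Q$ holds.
\end{proof}

\subsection{Ascoli's Lemma}
In \cite{veldman}, functions from $[-1,1]$ to $[-1,1]$ with a common modulus of continuity $\lambda$ are given by approximations to their graphs.

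\begin{definition}
Let $\lambda\in[\omega]^\omega$. A \emph{$k$-block} assigns to each of the consecutive subintervals of $[-1,1]$ of length $2^{-\lambda(k)}$ a segment in $[-1,1]$ of length $2^{-k}$, with endpoints in $2^{-k-1}\mathbb Z$, such that neighbouring segments overlap. For $k$-blocks, $s\mathrel\#t$ means that $s$ and $t$ assign disjoint closed segments to some subinterval. $\mathrm C_\lambda$ is the set of all $\varphi$ such that each $\varphi(k)$ is a $k$-block and is refined by $\varphi(k+1)$.

$\Asc$ states, for all $\lambda$, all $\varphi^0,\varphi^1,\ldots$ in $\mathrm C_\lambda$ and all enumerable $Q$:
\[\forall\zeta\in[\omega]^\omega[Q\vee\exists k[\varphi^{\zeta(k)}(k)\mathrel\#\varphi^{\zeta(k+1)}(k)]]\rightarrow Q.\]
\end{definition}

\begin{theorem}
$\BIM\vdash\WP\leftrightarrow\Asc$.
\end{theorem}

\begin{proof}
For each $k$ there are finitely many $k$-blocks, so the initial parts of the $\varphi^n$ form a narrow tree. As $s\mathrel\#t$ implies $s\ne t$, Corollary \ref{C:compact}(i) gives $\Asc$.

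Conversely, take any $\lambda$ and let $\varphi^n(k)$ assign $[j2^{-k},(j+1)2^{-k}]$ to every subinterval, where $j:=\lfloor2^kx_n\rfloor$. If $x_p-x_n\ge2^{1-k}$, then $\varphi^n(k)\mathrel\#\varphi^p(k)$. So Lemma \ref{L:specker}(i) and $\Asc$ give $Q$.
\end{proof}

\section{The Kleene-Brouwer ordering}\label{S:kb}

\begin{definition}
The linear ordering $<_{KB}$ is given by $s<_{KB}t\leftrightarrow(t\sqsubset s\vee s<_{lex}t)$.

$\mathbf{WF}_{KB}$: if $B$ is a decidable bar in $\omega^\omega$ and $\forall n[t_{n+1}<_{KB}t_n]$, then some $t_n$ has an initial part in $B$.
\end{definition}

\begin{theorem}
$\BIM\vdash\WP\leftrightarrow\mathbf{WF}_{KB}$.
\end{theorem}

\begin{proof}
Assume $\WP$ and $\forall n[t_{n+1}<_{KB}t_n]$. Let $T$ be the tree of initial parts of the sequences $\gamma^n:=t_n\ast\underline0$. The $t_n$ are distinct, so, by Corollary \ref{C:compact}(ii), it suffices to show that $T$ is narrow. Assume $\forall k[Q\vee\exists j>k[j\in T_s]]$. Taking $k=0$, we obtain $Q$ or $j,n$ such that $s\ast\seq j\sqsubseteq t_n$. If $p>n$ and $s\ast\seq i\sqsubseteq t_p$, then $i\le j$. So $T_s$ is bounded by the largest entry of $t_0,\ldots,t_n$. Taking this bound for $k$, we obtain $Q$.

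\smallskip
Conversely, define
\[t_n:=\seq{1-c_n(0),\,d_n(0),\,\ldots,\,1-c_n(n-1),\,d_n(n-1)}.\]
Either $t_n\sqsubset t_{n+1}$, or, at the first place where they differ, a $1$ has become a $0$. So $t_{n+1}<_{KB}t_n$. Let $B$ consist of all $u$ of even length such that $\seq{u(1),u(3),\ldots,u(|u|-1)}$ is refuted. By Lemma \ref{L:approx}(i), $B$ is a bar in $\omega^\omega$. By $\mathbf{WF}_{KB}$, some $t_n$ has an initial part in $B$, and Lemma \ref{L:approx}(ii) gives $Q$.
\end{proof}

\section{Ramsey's Theorem}\label{S:ramsey}

\begin{definition}
$A\subseteq\omega$ is \emph{$k$-almost-full unless $Q$} if
\[\forall\rho\in[\omega]^\omega[Q\vee\exists s\in[\omega]^k[\rho\circ s\in A]],\]
and \emph{$k$-almost-full} if this holds with $0=1$ for $Q$.

$\IRT(k)$: the intersection of two decidable $k$-almost-full sets is $k$-almost-full.

$\IRT$ is the statement $\forall k>0[\IRT(k)]$.
\end{definition}

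We lower the dimension by passing to a limit colouring, as is familiar from \cite{cjs}. The converse uses C.~Jockusch's colouring of triples \cite{jockusch}.

\begin{theorem}
$\BIM\vdash\WP\leftrightarrow\IRT\leftrightarrow\IRT(3)$.
\end{theorem}

\begin{proof}
Assume $\WP$. We prove, by induction on $k$:
\begin{quote}
for all enumerable $Q$ and all decidable $A,B$ that are $k$-almost-full unless $Q$, one has $Q\vee\exists s\in[\omega]^k[s\in A\cap B]$.
\end{quote}
$\IRT(k)$ follows by applying this to $\{s\mid\rho\circ s\in A\}$ and $\{s\mid\rho\circ s\in B\}$, for each $\rho\in[\omega]^\omega$. The case $k=0$ is trivial, as $[\omega]^0=\{\seq{\,}\}$.

Let $A,B$ be $(k+1)$-almost-full unless $Q$, and let $P$ be the desired conclusion. Let $\gamma^n(t)\in\{0,1,2,3\}$ record to which of the sets $A,B$ the sequence $t\ast\seq n$ belongs. By Theorem \ref{T:compact}, for the tree $4^{<\omega}$, it suffices to prove $P^\ast:=P\vee Fail(\eta,\zeta)$ for given $\eta$ and $\zeta$. Let $A'$ be the set of all $s$ such that $\eta(\zeta\circ s)$ records membership in $A$, and define $B'$ likewise. By the definition of $Fail$, whenever $i$ is at least the code of $\zeta\circ s$,
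\begin{equation}\tag{$\ast$}
P^\ast\vee\bigl(s\in A'\leftrightarrow\zeta\circ(s\ast\seq i)\in A\bigr),
\end{equation}
and likewise for $B$.

Let $\rho\in[\omega]^\omega$ be given. Choose recursively a subsequence $\sigma$ of $\rho$ such that $\sigma(j)$ is at least the code of $\zeta\circ\sigma\circ s$, for each of the finitely many $s\in[\omega]^k$ with all entries below $j$. Either $Q$, or $\zeta\circ\sigma\circ(s\ast\seq j)\in A$ for some $s\ast\seq j\in[\omega]^{k+1}$. By $(\ast)$, $P^\ast$ or $\sigma\circ s\in A'$. So $A'$ is $k$-almost-full unless $P^\ast$, and so is $B'$.

The induction hypothesis yields $P^\ast$ or some $s\in[\omega]^k$ in $A'\cap B'$. In the second case, take $i$ above the entries of $s$ and the code of $\zeta\circ s$. By $(\ast)$, $P^\ast$ or $\zeta\circ(s\ast\seq i)\in A\cap B$. In every case $P^\ast$ holds. This completes the induction.

\smallskip
It remains to derive $\WP$ from $\IRT(3)$. Define
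\[B:=\{\seq{a,n,p}\mid\overline{c_n}a=\overline{c_p}a\},\qquad A:=\{\seq{a,n,p}\mid Q_p\vee\overline{c_n}a\ne\overline{c_p}a\}.\]
Let $\zeta\in[\omega]^\omega$ be given. Two of the binary sequences $\overline{c_{\zeta(k)}}\zeta(0)$, $1\le k\le2^{\zeta(0)}+1$, coincide, so $B$ is $3$-almost-full. By Lemma \ref{L:approx}(iii), $\seq{\zeta(k-1),\zeta(k),\zeta(k+1)}\in A$ for some $k>0$, so $A$ is $3$-almost-full. Hence $A\cap B$ is inhabited, and $Q$ holds.
\end{proof}

Parts (i) and (ii) of Theorem \ref{T:main} are now proven.

\section{The Fan Theorem does not imply the Witness Principle}\label{S:model}

In this section we reason classically about the formal system. We use the standard construction of an $\omega$-model of Weak K\"onig's Lemma that omits $K$, the characteristic function of the halting problem. The lemma is due to Jockusch and R.~Soare \cite{soare}. A \emph{subtree} of $2^{<\omega}$ is any subset closed under initial parts.

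\begin{lemma}\label{L:avoid}
If $\alpha$ does not compute $K$, then every infinite $\alpha$-computable subtree $U_0$ of $2^{<\omega}$ has a path $\gamma$ such that $\alpha\oplus\gamma$ does not compute $K$.
\end{lemma}

\begin{proof}
Let an infinite $\alpha$-computable subtree $U_e$ be given. For each $m$ and each $v<2$, let $U_e^{m,v}$ be the subtree of all $s\in U_e$ such that machine $e$, with oracle $\alpha\oplus s$ and input $m$, does not output $v$ within $|s|$ steps. Then $U_e=U_e^{m,0}\cup U_e^{m,1}$. If $U_e^{m,K(m)}$ were finite for all $m$, then $\alpha$ would compute $K(m)$ by searching for the unique $v$ such that $U_e^{m,v}$ has an empty level. So some $U_e^{m,K(m)}$ is infinite, and we take it for $U_{e+1}$. By compactness, the $U_e$ have a common path $\gamma$. No machine computes $K$ from $\alpha\oplus\gamma$.
\end{proof}

\begin{theorem}
$\BIM+\FT\nvdash\WP$, even with classical logic.
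\end{theorem}

\begin{proof}
Start from $\alpha_0:=\underline0$ and use Lemma \ref{L:avoid} to form $\alpha_{n+1}:=\alpha_n\oplus\gamma_n$, never computing $K$. Dovetailing, arrange that every infinite subtree of $2^{<\omega}$ computable from some $\alpha_n$ has some $\gamma_p$ as a path. Let $\mathcal M$ be the set of the functions computable from some $\alpha_n$. With the standard numbers, $\mathcal M$ is a model of $\BIM$.

If $B$ is a decidable bar in $2^\omega$ in the sense of $\mathcal M$, the subtree of the binary sequences with no initial part in $B$ has no path in $\mathcal M$, and so is finite. Thus $\FT$ holds in $\mathcal M$. Let $R(m,i)$ say that machine $m$ halts within $i$ steps. Every $\delta\in\mathcal M$ errs, as otherwise $\delta$ would compute $K$. So $\WP$, with $0=1$ for $Q$, fails in $\mathcal M$.
\end{proof}

This proves part (iii) of Theorem \ref{T:main}.

\section{Notations and conventions}\label{S:not}

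Pairs, finite sequences, rationals and rational intervals are identified with their code numbers, rationals being reduced to lowest terms. The length of $s$ is $|s|$, and the coding satisfies $|s|\le s$. A sequence $\gamma^0,\gamma^1,\ldots$ of functions is coded by a single function. Concatenation is written $\ast$, and $\underline k$ is the constant function with value $k$.

$\overline\gamma n:=\seq{\gamma(0),\ldots,\gamma(n-1)}$ and $\gamma\circ s:=\seq{\gamma(s(0)),\ldots,\gamma(s(|s|-1))}$. The symbols $\sqsubseteq$ and $\sqsubset$ denote `is an initial part of' and `is a proper initial part of'. For finite or infinite sequences, $s<_{lex}t$ means that there is a first place where both are defined and differ, and that $s$ has the smaller value there. By $s\ne_kt$ we mean $\exists i<\min(k,|s|,|t|)[s(i)\ne t(i)]$.

$[\omega]^k$ and $[\omega]^\omega$ are the sets of the strictly increasing sequences of length $k$ and of infinite length. A set \emph{has at most $N$ members} if it does not have $N+1$ distinct members.

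$B$ is a \emph{bar} in $\mathcal X\subseteq\omega^\omega$ if $\forall\gamma\in\mathcal X\exists n[\overline\gamma n\in B]$. It is \emph{thin} if no member of $B$ is a proper initial part of another.

\end{document}
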